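# Semiclassical states of the fractional Choquard equation by minimization under a barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Deng, Peng and Yang on concentrating solutions of the fractional Choquard equation with a decaying potential. We minimize a functional over the functions lying below a barrier with a movable centre. The barrier gives compactness by dominated convergence. Rearrangement and the linear maximum principle then show that the constraint is inactive. The proof also covers some borderline exponents and gives endpoint decay rates.

## 1. Introduction

We study

$$
\varepsilon^{2s}(-\Delta)^s u+Vu=\varepsilon^{-\alpha}(I_\alpha*|u|^p)|u|^{p-2}u\quad\text{in }\mathbb R^N, \tag{1}
$$

where $I_\alpha=A_{N,\alpha}|x|^{\alpha-N}$ is the Riesz kernel and

$$
0<s<1,\qquad N>2s,\qquad (N-4s)_+<\alpha<N,\qquad 2\le p<\frac{N+\alpha}{N-2s}.
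$$

Throughout, $V\in C(\mathbb R^N,[0,\infty))$, and there is a bounded open set $\Lambda$ with

$$
0<V_0:=\inf_\Lambda V<\min_{\partial\Lambda}V.
$$

Weak solutions and their test functions belong to $\{u\in\dot H^s:\int Vu^2<\infty\}$. We write $\langle x\rangle=(1+|x|^2)^{1/2}$.

**Theorem.** *Let $\gamma$ satisfy one of the following conditions.*

**(A)** *$\gamma=N-2s$ and $(p-1)\gamma>\max\{\alpha,\ s+\alpha/2\}$.*

**(B)** *$V\ge c\langle x\rangle^{-\omega}$ for some $c>0$ and $\omega\in(0,2s]$, and $N-\alpha+(p-2)\gamma\ge\omega$. Here $\gamma=N+2s-\omega$ if $\omega<2s$, and $\gamma\in(N/2,N)$ if $\omega=2s$.*

*Then for all small $\varepsilon>0$, equation (1) has a positive weak solution $u_\varepsilon$, which lies in $L^\infty\cap C^\sigma_{\rm loc}$ for every $0<\sigma<\min\{2s,1\}$ and has these properties.*

*(i) It has a global maximum point $x_\varepsilon\in\Lambda$ such that $V(x_\varepsilon)\to V_0$, $\liminf_{\varepsilon\to0}u_\varepsilon(x_\varepsilon)>0$, and, with $C$ independent of $\varepsilon$,*

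$$
u_\varepsilon(x)\le \frac{C\varepsilon^\gamma}{\varepsilon^\gamma+|x-x_\varepsilon|^\gamma}.
$$

*(ii) If $V\in C^\varrho_{\rm loc}$ for some $\varrho\in(0,1)$, then $u_\varepsilon\in C^{2s+\vartheta}_{\rm loc}$ for some $\vartheta\in(0,1)$, and $u_\varepsilon$ is a classical solution.*

### Previous results

For $s=1$, Moroz and Van Schaftingen [12] constructed such solutions by a nonlocal version of the penalization of del Pino and Felmer [6]. Fractional equations with decaying potentials and a local nonlinearity were treated by penalization in [2, 8].

The best result I know for (1) is Theorem 1.1 of Deng, Peng and Yang [7]. It gives existence, concentration and regularity under either of two hypotheses:

- **(Q1)** $p>1+\frac{\max\{\alpha,s+\alpha/2\}}{N-2s}$. The decay exponent is then slightly below $N-2s$.
- **(Q2)** $V\ge c\langle x\rangle^{-\omega}$ with $\omega\in(0,2s]$, and $p>p_\omega:=1+\frac{\alpha+2s}{N+2s-\omega}$. The decay exponent is then slightly below $N+2s-\omega$.

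The theorem above contains this result. Indeed, (Q1) is (A). For $\gamma=N+2s-\omega$, the inequality in (B) says exactly that $p\ge p_\omega$. If $\omega=2s$ and $p>p_\omega$, it therefore holds for all $\gamma<N$ close to $N$. Finally, the bound in (i) implies the same bound with any smaller positive exponent. The separate nonexistence theorem of [7] is neither used nor reproved here.

### What is new

The main contribution is the proof. The only earlier proof I know is that of [7], and the two compare as follows.

| Task | In [7] | Here |
|---|---|---|
| Existence | Penalized nonlinearity, weighted inequalities, Palais–Smale condition, mountain pass | Direct minimization |
| Concentration | Uniform Hölder bounds, energy estimates for several bubbles, nonlocal cut-off errors | One comparison of a function with its rearrangement |
| Uniform bound | Moser iteration | One heat-kernel inequality |
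| Decay | Comparison principle with a convolution term, signed asymptotics of $(-\Delta)^s\langle x\rangle^{-\mu}$ from [8] | Maximum principle for $(-\Delta)^s+V$, elementary size estimates |

The statement also improves on [7] in three ways.

- It reaches the decay exponent $N-2s$ under (Q1), and $N+2s-\omega$ under (Q2) with $\omega<2s$.
- It allows $p=p_\omega$ when $\omega<2s$ or $p=2$. An example is the massless boson star equation, $N=3$, $s=\frac12$, $\alpha=p=2$, with $V\ge c\langle x\rangle^{-1}$. For $s=1$ and $p=2$, the analogous borderline case is in [12].
- Part (ii) does not require $V$ to be bounded.

Several ingredients have classical sources. Functionals of the form "quadratic form minus a norm" are used by Auchmuty [3]. Minimization under a pointwise bound is familiar from the variational method of sub- and supersolutions [14], although our barrier is not a supersolution of (1). Rearrangement for Choquard problems goes back to Lieb [10]. Power-like comparison functions are used in [7, 8, 12].

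## 2. Standard tools

We normalize $(-\Delta)^s$ and $I_\beta*$ to have symbols $|\xi|^{2s}$ and $|\xi|^{-\beta}$. Other normalizations only multiply $\varepsilon$ and $u$ by constants. Put

$$
[u,\varphi]=\frac{c_{N,s}}2\iint\frac{(u(x)-u(y))(\varphi(x)-\varphi(y))}{|x-y|^{N+2s}}\,dx\,dy,\qquad [u]^2=[u,u]=\|(-\Delta)^{s/2}u\|_2^2 .
$$

The space $\dot H^s$ is the completion of $C_c^\infty$ for the norm $[u]$. It embeds in $L^{2^*}$, where $2^*=\frac{2N}{N-2s}$, and its bounded sequences have subsequences converging weakly and a.e. [9]. We write $2_*=\frac{2N}{N+2s}$ for the conjugate exponent. Set

$$
D(v)=\int(I_\alpha*|v|^p)|v|^p,\qquad W(v)=(I_\alpha*|v|^p)|v|^{p-2},\qquad q=\frac{2Np}{N+\alpha},\qquad r=\frac q{q-2},
$$

with $|v|^0=1$. The range of $p$ gives $2<q<2^*$. Hence $H^s\subset L^q$ and $r>\frac N{2s}$.

We quote four further classical facts.

**Hardy–Littlewood–Sobolev** [11, Theorem 4.3]. We have $\|I_\alpha*f\|_{2N/(N-\alpha)}\le C\|f\|_{2N/(N+\alpha)}$. With Hölder's inequality, this gives

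$$
D(v)\le C\|v\|_q^{2p},\qquad \|W(v)\|_r\le C\|v\|_q^{2p-2}. \tag{2}
$$

**Rearrangement** [1, Section 9], [11, Theorems 3.7 and 3.9]. Let $0\le U\in H^s$, $U\neq0$, and let $U^*$ be its symmetric decreasing rearrangement. Then $[U^*]\le[U]$ and $D(U^*)\ge D(U)$. If $D(U^*)=D(U)$, then $U$ is a translate of $U^*$.

**Heat kernel** [4]. The kernels $k_t$ of $e^{-t(-\Delta)^s}$ are nonnegative, lie in $H^s$, and form an approximate identity. They satisfy $\|k_t*f\|_\infty\le Ct^{-N/(2sm)}\|f\|_m$ for $1\le m<\infty$.

**Linear interior regularity** [13, Theorem 1.1 and the discussion following it]. Let $v\in L^\infty(\mathbb R^N)$ solve $(-\Delta)^sv=F$ weakly. If $F\in L^\infty_{\rm loc}$, then $v\in C^\sigma_{\rm loc}$ for $0<\sigma<\min\{2s,1\}$. If $F\in C^\vartheta_{\rm loc}$, with $0<\vartheta<1$ and $2s+\vartheta\notin\mathbb N$, then $v\in C^{2s+\vartheta}_{\rm loc}$.

We also need two elementary observations.

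**A convolution estimate.** For $0<\beta<N$ and $\tau>\beta$ with $\tau\ne N$,

$$
I_\beta*\langle\cdot\rangle^{-\tau}\asymp\langle x\rangle^{\beta-\min\{\tau,N\}}. \tag{3}
$$

This is clear for $|x|\le 1$. For $|x|>1$, integrate separately over $|y|<|x|/2$, over $|y-x|<|x|/2$, and over the remaining region, where $|x-y|\asymp|y|$.

**The maximum principle.** Let $b\ge0$ be continuous, $L=(-\Delta)^s+b$, and $H_b=\{v\in\dot H^s:\int bv^2<\infty\}$. For $v\in H_b$ and $f\in L^{2_*}$, the notation $Lv\le f$ means

$$
[v,\varphi]+\int bv\varphi\le\int f\varphi\qquad\text{for all }0\le\varphi\in C_c^\infty .
$$

By cut-off and mollification, this extends to all $0\le\varphi\in H_b$. Likewise, an equation $Lv=f$ can be tested with any $\varphi\in H_b$.

*Suppose $v\ge0$ and $Lv\le f$. If $0\le w\in\dot H^s$, $(-\Delta)^sw\in L^{2_*}$ and $f\le Lw$ a.e., then $v\le w$.*

Indeed, put $z=v-w$. Since $0\le z_+\le v$, we have $z_+\in H_b$. Testing with $z_+$ gives $[z,z_+]+\int bz_+^2\le0$. This forces $z_+=0$, because

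$$
[z,z_+]=[z_+]^2+c_{N,s}\iint\frac{z_+(x)\,z_-(y)}{|x-y|^{N+2s}}\,dx\,dy,\qquad z_\pm=\max\{\pm z,0\}. \tag{4}
$$

## 3. The barrier

For $a\in\overline\Lambda$, put

$$
V_{\varepsilon,a}(x)=V(a+\varepsilon x),\qquad L_{\varepsilon,a}=(-\Delta)^s+V_{\varepsilon,a},\qquad h(x)=\langle x\rangle^{-\gamma}.
$$

The substitution $u(x)=v((x-a)/\varepsilon)$ turns (1) into $L_{\varepsilon,a}v=W(v)v$. Hypotheses (A) and (B) are used only in the following lemma.

**Lemma.** *We have $h\in L^q$ and $W(h)h\in L^{2_*}\cap L^\infty$. Moreover, there are $\delta,C>0$ and a function $w\in\dot H^s$, with $w\asymp h$ and $(-\Delta)^sw\in L^{2_*}$, such that for all small $\varepsilon$ and all $a\in\overline\Lambda$ the function $P=L_{\varepsilon,a}w/w$ satisfies*

$$
P\ge\tfrac12V_{\varepsilon,a},\qquad W(h)\le C\big(\varepsilon+\langle x\rangle^{-1}\big)^\delta P. \tag{5}
$$

*Proof.* In case (A), $p\gamma>N-s+\alpha/2$. In case (B), $p\gamma>N$. In both cases $p\gamma>(N+\alpha)/2>\alpha$. In particular, $h\in L^q$.

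*Case (A).* By (3), $W(h)\le C\langle x\rangle^{-\kappa}$ for every

$$
\kappa<\min\{p\gamma,N\}-\alpha+(p-2)\gamma=2s+\min\{2(p-1)\gamma-\alpha-2s,\ (p-1)\gamma-\alpha\}.
$$

The last minimum is positive. So $W(h)\le C\langle x\rangle^{-2s-2\delta}$ for some $\delta>0$, and $W(h)h\in L^1\cap L^\infty$.

Take $w=I_{2s}*\langle\cdot\rangle^{-N-\delta}\in\dot H^s$. Then $w\asymp h$ by (3), and $(-\Delta)^sw=\langle x\rangle^{-N-\delta}$. Thus $P\ge V_{\varepsilon,a}+c\langle x\rangle^{-2s-\delta}$, which gives (5).

*Case (B).* By (3), $W(h)\le C\langle x\rangle^{\alpha-N-(p-2)\gamma}\le C\langle x\rangle^{-\omega}$. Also $\omega+\gamma=2s+\min\{\gamma,N\}>s+N/2$, so $\langle x\rangle^{-\omega}h\in L^{2_*}\cap L^\infty$.

Next we prove a well-known bound (compare [5]). Put $\rho=\langle x\rangle/2$ and write

$$
(-\Delta)^sh(x)=\frac{c_{N,s}}2\int\frac{2h(x)-h(x+z)-h(x-z)}{|z|^{N+2s}}\,dz .
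$$

For $|z|<\rho$, Taylor's formula bounds the modulus of the numerator by $C\rho^{-\gamma-2}|z|^2$. For $|z|\ge\rho$, use that $h\le\rho^{-\gamma}$ at $x$ and outside $B_\rho$. Since $\gamma\ne N$, we get

$$
|(-\Delta)^sh(x)|\le C\rho^{-\gamma-2s}+C\rho^{-N-2s}\int_{B_\rho}h\le C\rho^{-2s-\min\{\gamma,N\}}\le C\langle x\rangle^{-\omega}h(x).
$$

Take $w(x)=h(x/\ell)$, which lies in $H^2$ because $\gamma>N/2$. Since $\Lambda$ is bounded, $V_{\varepsilon,a}\ge c\langle\varepsilon x\rangle^{-\omega}$. Hence, for $\varepsilon\le1/\ell$,

$$
\frac{|(-\Delta)^sw|}{w}\le C\ell^{-2s}\langle x/\ell\rangle^{-\omega}\le C\ell^{-2s}V_{\varepsilon,a}.
$$

Fixing $\ell$ large gives $P\ge\frac12V_{\varepsilon,a}$. Finally, $\langle x\rangle^{-\omega}\le(\varepsilon+\langle x\rangle^{-1})^\omega\langle\varepsilon x\rangle^{-\omega}$, so (5) holds with $\delta=\omega$. ∎

## 4. Minimization under the barrier

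For $M\ge1$, let $K_M=\{v\in\dot H^s:|v|\le Mh\}$. For $\varepsilon\ge0$, consider

$$
J_\varepsilon(a,v)=\frac12[v]^2+\frac12\int V(a+\varepsilon x)\,v^2\,dx-D(v)^{\frac1{2p}},\qquad (a,v)\in\overline\Lambda\times K_M .
$$

The value $+\infty$ is allowed. On $K_M$ we have $D(v)\le D(Mh)<\infty$, by (2) and the lemma.

**Compactness.** Suppose $\varepsilon_n\to\varepsilon\ge0$ and $J_{\varepsilon_n}(a_n,v_n)$ is bounded above. Then $[v_n]$ is bounded. Along a subsequence, $a_n\to a\in\overline\Lambda$, and $v_n\to v\in K_M$ weakly and a.e. Dominated convergence gives $D(v_n)\to D(v)$. Weak lower semicontinuity and Fatou's lemma then give

$$
J_\varepsilon(a,v)\le\liminf J_{\varepsilon_n}(a_n,v_n). \tag{6}
$$

In particular, $J_\varepsilon$ has a minimizer $(a_\varepsilon,v_\varepsilon)$. Since $[\,|v|\,]\le[v]$, we may choose $v_\varepsilon\ge0$.

**Nontriviality.** Fix $a_0\in\Lambda$ with $V(a_0)=V_0$. The last term of $J_0$ is homogeneous of degree one. So a small multiple $\psi$ of any nonzero test function satisfies $|\psi|\le h$ and $J_0(a_0,\psi)=-2c_0<0$. For small $\varepsilon$, it follows that

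$$
J_\varepsilon(a_\varepsilon,v_\varepsilon)\le-c_0,\qquad\text{and hence}\qquad D(v_\varepsilon)\ge c_0^{2p}. \tag{7}
$$

The constant $c_0$ does not depend on $M$.

**The minimizer is a subsolution.** If $0\le\varphi\in C_c^\infty$, then $v_\varepsilon-t\varphi\in K_M$ for small $t>0$. We may differentiate $D$ under the integral sign, because $v_\varepsilon$ and $\varphi$ are bounded by multiples of $h$. Differentiating $J_\varepsilon$ at $t=0$ gives

$$
L_{\varepsilon,a_\varepsilon}v_\varepsilon\le\lambda_\varepsilon W(v_\varepsilon)v_\varepsilon,\qquad\text{where }\lambda_\varepsilon=D(v_\varepsilon)^{\frac1{2p}-1}\le c_0^{1-2p}. \tag{8}
$$

The function $W(v_\varepsilon)v_\varepsilon$ lies in $L^{2_*}\cap L^\infty$, by the lemma.

## 5. A bound independent of the height of the barrier

**Proposition.** *There is a constant $C_*$, independent of $M$, with the following property. For fixed $M\ge1$, every sequence of positive numbers $\varepsilon_n\to0$ has a subsequence along which $a_{\varepsilon_n}\to a\in\Lambda$ with $V(a)=V_0$ and, for some $y\in\mathbb R^N$,*

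$$
v_{\varepsilon_n}(\cdot+y)\le C_*h .
$$

*Proof.* The constants $C$, $C_1$ and $R$ below depend neither on $M$ nor on the sequence. How large $n$ must be may depend on both. Write $a_n,v_n,\lambda_n$ for the objects belonging to $\varepsilon_n$.

**Step 1. The limit is a single bump at a minimum of $V$.** By the compactness above, we may assume that $a_n\to a\in\overline\Lambda$, and that $v_n\to U\in K_M$ weakly, a.e. and in $L^q$. By (6) and (7), $J_0(a,U)<0$. Thus $0\ne U\in H^s$, and (2) gives

$$
\tfrac12\big([U]^2+V_0\|U\|_2^2\big)\le D(U)^{\frac1{2p}}\le C\|U\|_q .
$$

Since $H^s\subset L^q$, it follows that $\|U\|_q\le C$.

For compactly supported $\varphi\in K_M$, minimality and (6) give

$$
J_0(a,U)\le\lim J_{\varepsilon_n}(a_0,\varphi)=J_0(a_0,\varphi).
$$

By cut-off, $J_0(a,U)\le J_0(a_0,\varphi)$ for every $\varphi\in K_M\cap H^s$. Since $h$ is symmetric decreasing, we may take $\varphi=U^*$. This gives

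$$
\tfrac12\big([U]^2-[U^*]^2\big)+\tfrac12\big(V(a)-V_0\big)\|U\|_2^2+\Big(D(U^*)^{\frac1{2p}}-D(U)^{\frac1{2p}}\Big)\le0 .
$$

All three terms are nonnegative, so all vanish. Therefore $V(a)=V_0$, which implies $a\in\Lambda$. Also $U(\cdot+y)=U^*$ for some $y$.

Recentre by setting

$$
\tilde v_n=v_n(\cdot+y),\qquad \tilde a_n=a_n+\varepsilon_ny,\qquad L_n=L_{\varepsilon_n,\tilde a_n},\qquad W_n=\lambda_nW(\tilde v_n).
$$

Then (8) reads $L_n\tilde v_n\le W_n\tilde v_n$. We have $\tilde v_n\le M'h$, where $M'$ depends on $M$ and $y$ but not on $n$. For large $n$, we also have $\tilde a_n\in\Lambda$ and $\|\tilde v_n\|_q\le C$. Hence $\|W_n\|_r\le C$, by (2).

**Step 2. A uniform bound.** Dropping the potential, we have $(-\Delta)^s\tilde v_n\le W_n\tilde v_n$. Testing with $k_t(x-\cdot)$ gives

$$
-\partial_t(k_t*\tilde v_n)(x)=[\tilde v_n,k_t(x-\cdot)]\le k_t*(W_n\tilde v_n)(x)\le Ct^{-\frac N{2sr}}\|\tilde v_n\|_\infty .
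$$

Since $r>\frac N{2s}$, we can integrate over $0<t<T$ and obtain

$$
\|\tilde v_n\|_\infty\le CT^{-\frac N{2sq}}+CT^{1-\frac N{2sr}}\|\tilde v_n\|_\infty .
$$

We already know that $\|\tilde v_n\|_\infty$ is finite. A fixed small $T$ therefore gives $\|\tilde v_n\|_\infty\le C$, and so $U^*\le C$.

**Step 3. $W_n$ is small outside a fixed ball.** Radial monotonicity gives $U^*(x)^q\,|B_{|x|}|\le\|U\|_q^q\le C$. With Step 2, this yields $(U^*)^p\le C\langle x\rangle^{-(N+\alpha)/2}$. By (3),

$$
I_\alpha*(U^*)^p\le C\langle x\rangle^{-(N-\alpha)/2}.
$$

By dominated convergence, $\tilde v_n^p\to(U^*)^p$ in $L^m$ for all $m\in[\frac{2N}{N+\alpha},\infty)$. This range contains exponents on both sides of $N/\alpha$. Splitting $I_\alpha$ at $|x|=1$ and using Hölder's inequality, we see that $I_\alpha*\tilde v_n^p\to I_\alpha*(U^*)^p$ uniformly.

Since $p\ge2$, we have $\lambda_n\tilde v_n^{p-2}\le C$. So there is $R$ such that, for large $n$,

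$$
W_n\le C\ \text{ in }\mathbb R^N,\qquad W_n\le V_0/4\ \text{ outside }B_R. \tag{9}
$$

**Step 4. Comparison.** Let $w$ be as in the lemma, and put $P_n=L_nw/w$. Let $d=\frac12\operatorname{dist}(a,\partial\Lambda)$. For large $n$ and $|x|\le d/\varepsilon_n$, we have $\tilde a_n+\varepsilon_nx\in\Lambda$, and so $P_n(x)\ge V_0/2$. Consequently, for large $n$:

- If $|x|\le R$, then $W_n\tilde v_n\le C\le C_1P_nw$.
- If $R<|x|\le d/\varepsilon_n$, then $W_n\le\frac12P_n$, by (9).
- If $|x|>d/\varepsilon_n$, then (5) and $\tilde v_n\le M'h$ give $W_n\le C(M')^{2p-2}(\varepsilon_n+\varepsilon_n/d)^\delta P_n\le\frac12P_n$.

The number $m_n=\|\tilde v_n/w\|_\infty$ is finite, since $\tilde v_n\le M'h$. The three cases together give

$$
L_n\tilde v_n\le W_n\tilde v_n\le\big(C_1+\tfrac12m_n\big)P_nw=\big(C_1+\tfrac12m_n\big)L_nw .
$$

By the maximum principle, $m_n\le C_1+\frac12m_n$. Hence $\tilde v_n\le2C_1w\le C_*h$. ∎

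## 6. Proof of the theorem

**Existence.** Fix $M=C_*+1$ and consider a subsequence given by the proposition. The recentred pair $(\tilde a_n,\tilde v_n)$ lies in $\Lambda\times K_M$ and has the same energy as $(a_n,v_n)$. So it is also a minimizer.

Since $0\le\tilde v_n\le(M-1)h$, we have $\tilde v_n+t\varphi\in K_M$ for every $\varphi\in C_c^\infty$ and all small $t$ of either sign. Thus $L_n\tilde v_n=W_n\tilde v_n$. Translating back, $v_n$ satisfies the differential inequality in (8) with equality.

Every sequence $\varepsilon_n\to0$ has such a subsequence. Therefore

$$
L_{\varepsilon,a_\varepsilon}v_\varepsilon=\lambda_\varepsilon W(v_\varepsilon)v_\varepsilon\qquad\text{for all small }\varepsilon, \tag{10}
$$

and every limit point of $a_\varepsilon$ as $\varepsilon\to0$ lies in $\{a\in\Lambda:V(a)=V_0\}$. By homogeneity,

$$
u_\varepsilon(x)=\lambda_\varepsilon^{\frac1{2p-2}}\,v_\varepsilon\Big(\frac{x-a_\varepsilon}\varepsilon\Big)
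$$

is a bounded, nonnegative weak solution of (1). Since $c_0^{2p}\le D(v_\varepsilon)\le D(Mh)$, it is nonzero, and $\lambda_\varepsilon$ stays between two positive constants.

**Regularity.** By (10), $(-\Delta)^sv_\varepsilon$ is locally bounded. Hence $v_\varepsilon\in C^\sigma_{\rm loc}$ for $0<\sigma<\min\{2s,1\}$.

For (ii), fix $0<\theta<\min\{1,\alpha\}$. The Riesz kernel satisfies

$$
|I_\alpha(x)-I_\alpha(x')|\le C|x-x'|^\theta\big(I_{\alpha-\theta}(x)+I_{\alpha-\theta}(x')\big),
$$

and $I_{\alpha-\theta}*h^p$ is bounded by (3). So $I_\alpha*v_\varepsilon^p\in C^\theta$. If $V\in C^\varrho_{\rm loc}$, then (10) gives $(-\Delta)^sv_\varepsilon\in C^\vartheta_{\rm loc}$ for all small $\vartheta>0$. Thus $v_\varepsilon\in C^{2s+\vartheta}_{\rm loc}\cap L^\infty$, and the equation holds pointwise.

**Positivity.** Given $x_0$, choose a ball $B$ centred at $x_0$ so small that $v_\varepsilon$ does not vanish a.e. outside $B$. Then

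$$
c_B:=c_{N,s}\inf_{x\in B}\int_{\mathbb R^N\setminus B}\frac{v_\varepsilon(y)}{|x-y|^{N+2s}}\,dy>0 .
$$

Take $0\le\eta\in C_c^\infty(B)$ with $\eta(x_0)=1$, and put $z=t\eta-v_\varepsilon$ with $t>0$. Outside $B$ we have $z_+=0$ and $z_-=v_\varepsilon$. Using (4) and then $L_{\varepsilon,a_\varepsilon}v_\varepsilon\ge0$, we get

$$
c_B\int z_+\le[z,z_+]+\int V_{\varepsilon,a_\varepsilon}\,z\,z_+\le t\,\|L_{\varepsilon,a_\varepsilon}\eta\|_\infty\int z_+ .
$$

For small $t$ this forces $z_+=0$. So $v_\varepsilon(x_0)\ge t>0$.

**Concentration.** The function $v_\varepsilon$ is continuous and bounded by $Mh$, so it has a global maximum point $y_\varepsilon$. By (7),

$$
c_0^{2p}\le D(v_\varepsilon)\le D\big(\min\{v_\varepsilon(y_\varepsilon),Mh\}\big).
$$

By dominated convergence, $D(\min\{t,Mh\})\to0$ as $t\downarrow0$. Hence $Mh(y_\varepsilon)\ge v_\varepsilon(y_\varepsilon)\ge c>0$, with $c$ independent of $\varepsilon$. In particular, $y_\varepsilon$ is bounded.

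The point $x_\varepsilon=a_\varepsilon+\varepsilon y_\varepsilon$ is a global maximum point of $u_\varepsilon$, and $\liminf u_\varepsilon(x_\varepsilon)>0$. It has the same limit points as $a_\varepsilon$. So $x_\varepsilon\in\Lambda$ for small $\varepsilon$, and $V(x_\varepsilon)\to V_0$. Finally, because $y_\varepsilon$ is bounded,

$$
u_\varepsilon(x)\le C\,h\Big(\frac{x-x_\varepsilon}\varepsilon+y_\varepsilon\Big)\le\frac{C\varepsilon^\gamma}{\varepsilon^\gamma+|x-x_\varepsilon|^\gamma}.
$$

This proves (i) and completes the proof. ∎
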